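\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\B}{{\cal B}}
\def\bsg{$b\to s\,\gamma$}
\begin{document}

\title{Large Flavor Changing Decays of Heavy Higgs Bosons\\
in Supersymmetry with Minimal Flavor Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decays of the neutral MSSM Higgs bosons into a bottom and a
strange quark when the CKM matrix is the only source of flavor violation,
with the $\tan\beta$ enhanced corrections resummed. We show that the
branching ratio of $H^0,A^0\to bs$ can exceed $10\%$, two orders of magnitude
above the $10^{-3}$ obtained in earlier studies. An explicit point with
$M_A=25$~TeV gives $17\%$, and one with $M_A=6$~TeV gives $1.3\%$. Both
satisfy the constraints from $b\to s\,\gamma$, $B_s\to\mu^+\mu^-$ and
$\Delta M_s$, and have small down-type Yukawa couplings and a long-lived
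vacuum. They require a heavy third family of doublet squarks, aligned with the
top Yukawa coupling. We also derive two upper bounds. To first order in the
down-type Yukawa matrix, no neutral Higgs state can have a branching ratio
above $0.80$. For degenerate squark families, a stable vacuum and a bottom
Yukawa coupling below unity, the heavy states cannot exceed
$2.5\times10^{-3}$.
\end{abstract}
\maketitle

Supersymmetry (SUSY) remains a leading candidate for physics beyond the
Standard Model (SM), although the Large Hadron Collider (LHC) has pushed the
superparticles to high masses. Effects that survive for a heavy spectrum are
therefore of special interest. Flavor changing Higgs decays (FCHDs) in the
minimal supersymmetric standard model (MSSM) are one such effect. The main
example is $\Phi\to bs$, by which we mean the sum of $\Phi\to b\bar s$ and
$\Phi\to\bar bs$ for $\Phi=h^0$, $H^0$ or $A^0$. Arhrib, Ghosh, Kong and
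Vaidya~\cite{AGKV} found that CKM mixing alone can give a branching ratio $\B$
of $10^{-4}$--$10^{-3}$. Their one-loop calculation left the QCD corrections
and the large $\tan\beta$ resummation as an open task. In this letter we
include both for the heavy Higgs states, and ask how large $\B$ can become
with minimal flavor violation (MFV). The answer depends sharply on the
doublet squark masses. If the three families are degenerate, a few per mille
is a true upper limit under mild conditions. If they are split in the way MFV
allows, $\B$ can exceed $10\%$. All numbers below follow from closed formulas
given in the text.

At tree level the down-type quarks of the MSSM couple to $H_d$ only, and the
neutral Higgs couplings conserve flavor. After SUSY breaking, loops add a
coupling to $H_u$. Its contribution to the quark masses is enhanced by
$\tan\beta$ and can be as large as the tree-level one~\cite{HRS}. The measured
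CKM angles then differ from those of the superpotential~\cite{BRP}. Since the
heavy Higgs bosons couple through the superpotential Yukawa matrix, their
couplings are not diagonal in the quark mass basis~\cite{BK}. The effect
depends only on ratios of SUSY masses. The branching ratios of $H^0$ and $A^0$
thus stay fixed when the whole spectrum is scaled up, while the effects in $B$
physics fall as the inverse square of the scale. The light state $h^0$ behaves
differently, as it approaches the SM Higgs boson, for which
$\B\simeq9\times10^{-8}$~\cite{Kam}.

We use MFV in the standard sense of Ref.~\cite{MFV}, in which the soft terms
are built from the Yukawa matrices. We neglect $y_u$ and $y_c$. In the mass
basis of the down-type quarks we define
\be
M={\rm diag}(m_d,m_s,m_b)\;,\qquad P_{ij}=V_{ti}^*V_{tj}\;,
\ee
so that $P\propto Y_uY_u^\dagger$ is the projector onto the top doublet. The
singlet soft masses $m_U$ and $m_D$ are family universal, the trilinear terms
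are proportional to the Yukawa matrices, and the doublet mass matrix is
\be\label{soft}
{\bf m}_Q^2=m_Q^2\,(1-P)+m_{Q_3}^2\,P\;.
\ee
No mixing angle or flavor phase other than those of the CKM matrix appears.
Ref.~\cite{AGKV} uses the narrower definition $m_{Q_3}=m_Q$, which we call the
degenerate case. That condition is not preserved by renormalization, since the
top Yukawa coupling generates a term proportional to $P$. We treat both cases.

Three $b\to s$ observables constrain the FCHDs. The measured
values~\cite{PDG} and SM predictions~\cite{Mis,CM,ABLR} are
\be\label{data}
\begin{array}{lll}
 & \mbox{experiment} & \mbox{SM}\\
10^4\,Br(B\to X_s\gamma)\qquad & 3.49\pm0.19\qquad & 3.36\pm0.23\\
10^9\,Br(B_s\to\mu^+\mu^-)\qquad & 3.34\pm0.27 & 3.64\pm0.12\\
\Delta M_s\;[{\rm ps}^{-1}] & 17.77\pm0.01 & 18.23\pm0.63\;.
\end{array}
\ee
We require agreement within $2\sigma$ for each of them.

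The early studies of $\Phi\to bs$~\cite{CHT,Bej} introduced free flavor
off-diagonal squark masses. Branching ratios at the percent level or above
were found only when \bsg\ was ignored or was satisfied through a
cancellation; otherwise Ref.~\cite{Bej} obtained $10^{-4}$--$10^{-3}$.
Ref.~\cite{AGKV} reached the same range without such parameters. Its best
region for $h^0$, with $M_A<250$~GeV and $\tan\beta\gtrsim30$, has since been
excluded by the LHC. After the Higgs discovery, Barenboim {\it et
al.}~\cite{Bar} carried out a resummed analysis with nonminimal flavor
violation and all three observables of Eq.~(\ref{data}). They found
$\B\lesssim10^{-6}$ for the light state and $\B\sim10^{-3}$ for the heavy
ones. The latter is the largest value we know of for the heavy states with
these constraints imposed. Later work, which finds larger rates for $h^0$ in
parts of the parameter space, has concentrated on that state~\cite{GHR,EHG}.

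The resummed couplings that we use are known~\cite{BK,MFV,BCRS,ACSY},
including the gluino contribution from the splitting in Eq.~(\ref{soft}). The
closest precedent for our mechanism is the ``strangephilic'' scenario of Lee,
Peters, Pilaftsis and Schwanenberger~\cite{LPPS}. They observed that the
tree-level and loop contributions to $m_s$ may nearly cancel, so that Higgs
bosons decay predominantly into $s\bar s$. We will see that with the flavor
structure of Eq.~(\ref{soft}) the same cancellation enhances $bs$ about five
times more than $s\bar s$. What we add is this result, the two upper bounds,
and the demonstration that the enhancement is compatible with the flavor data
and with the lifetime of the vacuum.

We begin with what follows from flavor symmetry alone. The amplitude for
$\Phi\to d_{Li}\bar d_{Rj}$ and the quark mass matrix both transform like
$Y_d$. To first order in $Y_d$ along the open quark line, each is therefore a
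function of $Y_uY_u^\dagger$ multiplying $Y_d$. Any such function is a linear
combination of $P$ and $1-P$. Eliminating $Y_d$ in favor of $M$ gives the
amplitude
\be\label{G}
G=\left[\,a\,(1-P)+b\,P\,\right]M\;.
\ee
The complex numbers $a$ and $b$ contain all orders in the gauge couplings, in
$y_t$ and in $\tan\beta$, as well as the dependence on the Higgs mass. With
$p_j=|V_{tj}|^2$ and $P(1-P)=0$ we have
\be\label{norms}
|G_{sb}|^2+|G_{bs}|^2=m_b^2\,\kappa\,|a-b|^2\;,\qquad
{\rm tr}\,GG^\dagger=m_b^2\left(n_0|a|^2+n_3|b|^2\right),
\ee
where
\be
\kappa=p_sp_b\Big(1+\frac{m_s^2}{m_b^2}\Big)\;,\qquad
n_0=\sum_j(1-p_j)\frac{m_j^2}{m_b^2}\;,\qquad
n_3=\sum_jp_j\frac{m_j^2}{m_b^2}\;.
\ee
The first quantity in Eq.~(\ref{norms}) gives the $bs$ width. The second
gives, with the same normalization, the width into all down-type quarks.

For numerical work we use rounded running parameters at 10~TeV, evolved from
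the weak-scale values of Ref.~\cite{AHS}:
\be\label{inputs}
\begin{array}{c}
\alpha_s=0.072\;,\quad y_t=0.77\;,\quad y_b=0.0122\;,\quad y_\tau=0.0102\;,\\
m_s/m_b=0.019\;,\quad |V_{ts}|=0.042\;,\quad |V_{td}|=0.009\;.
\end{array}
\ee
Here $y_f=\sqrt2\,m_f/v$ and $v=246$~GeV. These give
$\kappa=1.76\times10^{-3}$, $n_0=2.21\times10^{-3}$ and $n_3=0.998$. The
Cauchy--Schwarz inequality
$|a-b|^2\le(n_0^{-1}+n_3^{-1})(n_0|a|^2+n_3|b|^2)$ now yields
\be\label{ceiling}
\B(\Phi\to bs)\;\le\;\kappa\left(\frac1{n_0}+\frac1{n_3}\right)=0.80\;.
\ee
The inequality holds separately for the amplitude of opposite chirality, and
other decay channels only lower $\B$. It thus applies to each neutral Higgs
state, for any masses and any $\tan\beta$, and involves only SM flavor
parameters. The bound is of order one because the factor $|V_{ts}|^2$ in
$\kappa$ is compensated by the small value of $n_0$. It is approached for
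$|a|\gg|b|$, where
\be
\frac{\Gamma(\Phi\to bs)}{\Gamma(\Phi\to s\bar s)}\simeq
\frac{|V_{ts}|^2m_b^2}{m_s^2}\simeq5\;.
\ee

We next compute $a$ and $b$ for $H^0$ and $A^0$, taking $M_A$ and the SUSY
masses well above $v$. We write $t=\tan\beta$ and take it to be large. The
neutral Higgs fields $\phi_d$ and $\phi_u$, with expectation values
$v\cos\beta/\sqrt2$ and $v\sin\beta/\sqrt2$, couple as
\be\label{L}
-{\cal L}=\bar d_L\left(\phi_d+\phi_u\,\epsilon\right)Y_d\,d_R+{\rm h.c.}\;,
\qquad\epsilon=\epsilon_0(1-P)+\epsilon_3P\;.
\ee
At one loop, in the conventions of Ref.~\cite{ACSY},
\begin{eqnarray}
\epsilon_0&=&\frac{2\alpha_s}{3\pi}\,\mu M_3\,I(m_Q^2,m_D^2,M_3^2)\;,
\label{e0}\\
\epsilon_3&=&\frac{2\alpha_s}{3\pi}\,\mu M_3\,I(m_{Q_3}^2,m_D^2,M_3^2)
+\frac{y_t^2}{16\pi^2}\,\mu A_t\,I(m_{Q_3}^2,m_U^2,\mu^2)\;,\label{e3}\\
I(x,y,z)&=&\int_0^\infty\!\frac{u\,du}{(u+x)(u+y)(u+z)}
=\frac{xy\ln\frac xy+yz\ln\frac yz+zx\ln\frac zx}{(x-y)(y-z)(x-z)}\;,
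\end{eqnarray}
up to small electroweak gaugino terms. The mass matrix is
$M=v\cos\beta\,(1+t\epsilon)Y_d/\sqrt2$. Inverting this relation resums the
enhanced terms:
\be\label{Y}
Y_d=\frac{\sqrt2}{v\cos\beta}\left[\,r_0(1-P)+r_3P\,\right]M\;,\qquad
r_i=\frac1{1+\epsilon_i\,t}\;.
\ee
The heavy doublet couples through $(\sin\beta-\epsilon\cos\beta)Y_d$. Up to
relative corrections $\epsilon/t$, we obtain Eq.~(\ref{G}) with $a=t\,r_0/v$
and $b=t\,r_3/v$. The width into down-type quarks is
$3KM_A\,{\rm tr}\,GG^\dagger/8\pi$, where $K=1+17\alpha_s/3\pi=1.13$ is the QCD
correction for running masses~\cite{BL}. It is the same for all quark
channels. Adding the decays into $\tau^+\tau^-$ and $t\bar t$, we find for both
heavy states
\be\label{BR}
\B=\frac{\kappa\,|r_0-r_3|^2}{n_0|r_0|^2+n_3|r_3|^2+X}\;,\qquad
X=\frac{y_\tau^2}{3Ky_b^2}+\frac{y_t^2}{y_b^2}\,
\frac{(\cot\beta-\epsilon_t)^2}{t^2}\;.
\ee
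Here $\epsilon_t$ is the gluino term of Eq.~(\ref{e3}) with $m_D$ replaced by
$m_U$. We have dropped the small threshold correction to the $\tau$ coupling.
Any further open channel adds to $X$.

Consider first the degenerate case of Ref.~\cite{AGKV}. The gaugino terms
cancel in $\epsilon_3-\epsilon_0$, and only the higgsino loop remains. Let
$h_b=y_b|r_3|/\cos\beta$ be the bottom Yukawa coupling of the superpotential,
and let $z=(\epsilon_3-\epsilon_0)\,t\,r_3$. Then $r_0/r_3=1/(1-z)$, and
Eq.~(\ref{BR}) implies
\be\label{z}
\B\le\frac{\kappa}{n_3}\left|\frac z{1-z}\right|^2\;,\qquad
|z|\le|\epsilon_3-\epsilon_0|\,\frac{h_b}{y_b}\;.
\ee
To bound the loop function we use $(u+m_Q^2)(u+m_U^2)\ge u\,(u+m_Q^2+m_U^2)$,
followed by the Cauchy--Schwarz inequality:
\be
I(m_Q^2,m_U^2,|\mu|^2)\le\int_0^\infty\!
\frac{du}{(u+m_Q^2+m_U^2)(u+|\mu|^2)}
\le\frac1{|\mu|\sqrt{m_Q^2+m_U^2}}\;.
\ee
The absence of a deeper color breaking minimum requires
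$|A_t|^2\le3(m_Q^2+m_U^2+m_{H_u}^2+|\mu|^2)$~\cite{CCB}. The sum
$m_{H_u}^2+|\mu|^2$ equals $M_A^2\cos^2\beta$ up to weak-scale terms, and we
take it to be negligible against the squark masses. It follows that
\be\label{degen}
|z|\le\frac{\sqrt3\,y_t^2}{16\pi^2y_b}\,h_b<0.54\,h_b\;,\qquad
\B(H^0,A^0\to bs)<2.5\times10^{-3}\quad\mbox{for }h_b\le1\;.
\ee
The numbers refer to the inputs of Eq.~(\ref{inputs}). The bound is
independent of $\mu$, of $\tan\beta$, of the gluino mass and of all phases.
The range found in Ref.~\cite{AGKV} is therefore close to the best possible
for the heavy states in that scenario. A branching ratio of $1\%$ would need
$h_b>1.3$.

The situation changes when $m_{Q_3}\gg m_Q$. The gluino loop is then large in
$\epsilon_0$ and small in $\epsilon_3$. For negative $\mu$ one can make $r_0$
large while $r_3$, and hence $h_b$, stays near its tree-level value. A
qualitatively similar spectrum, with large $|\mu|$ and a heavy third family,
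occurs in Higgs-anomaly mediation~\cite{YYY}. Here we simply choose, with
$m=6$~TeV,
\be\label{point}
m_Q=m_D=m_U=m\;,\quad m_{Q_3}=10\,m\;,\quad M_3=2\,m\;,\quad\mu=-6\,m\;.
\ee
All trilinear soft terms vanish, the sleptons have mass $3m$, and
$M_1=M_2=2$~TeV. From $I(1,1,4)=0.2828$ and $I(100,1,4)=0.0292$ we get
\be
\epsilon_0=-0.05185\;,\qquad\epsilon_3=\epsilon_t=-0.00535\;.
\ee

\begin{table}[t]
\caption{Branching ratio of $H^0,A^0\to bs$ for the spectrum of
Eq.~(\ref{point}). The last four columns follow from Eqs.~(\ref{mumu}),
(\ref{dms}), (\ref{dip}) and (\ref{S}). $M_A$ is in TeV, $\delta\Delta M_s$ is
in ps$^{-1}$, and the shift of $Br(B\to X_s\gamma)$ is in units of $10^{-4}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\tan\beta$&$M_A$&$r_0$&$r_3$&$X$&$\B$&$R_{\mu\mu}$&$\delta\Delta M_s$&
$|\delta Br_{s\gamma}|$&$S$\\ \hline
15& 6&4.50&1.087&0.298&0.013&0.89&$-0.49$&0.08&$>590$\\
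17&12&8.44&1.100&0.263&0.058&0.92&$-0.73$&0.16&$>590$\\
18&25&15.0&1.107&0.252&0.17 &0.96&$-0.68$&0.31&$>450$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} contains our main result. For $\tan\beta=18$,
Eq.~(\ref{BR}) gives
\be\label{main}
\B(H^0,A^0\to bs)=\frac{0.340}{0.496+1.222+0.252}=0.17\;.
\ee
The $bs$ mode is then the second largest. The other fractions are $0.65$ for
$b\bar b$, $0.10$ for $\tau^+\tau^-$, $0.04$ for $s\bar s$, $0.02$ for
$t\bar t$ and $0.01$ for $bd$. The required cancellation is
$1+\epsilon_0t=1/15$, and no entry of $Y_d$ exceeds $0.3$. Decays into a
higgsino or a heavy doublet squark are kinematically closed. Decays into light
squark pairs are suppressed by $(\mu\cos\beta/M_A)^2<10^{-2}$, and those into
gaugino or weak boson pairs by $v^2/\mu^2$ or $v^2/M_A^2$.

We now check the constraints of Eq.~(\ref{data}). Neutral Higgs exchange
changes the $B_s\to\mu^+\mu^-$ rate by the factor~\cite{ACSY}
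\be\label{mumu}
R_{\mu\mu}=(1-{\cal A})^2+{\cal A}^2\;,\qquad
{\cal A}=\frac{\pi\,m_{B_s}^2}{\alpha_2Y_0}\,\frac{t^2(r_0-r_3)}{M_A^2}
=2.8\times10^{-3}\;t^2(r_0-r_3)\,\frac{{\rm TeV}^2}{M_A^2}\;,
\ee
where $Y_0=0.96$ is the SM loop function. The data give
$R_{\mu\mu}=0.92\pm0.08$. The same couplings contribute to $B_s$ mixing. We
take Eq.~(4.4) of Ref.~\cite{BCRS} at its reference inputs, identify its
$\epsilon_Yy_t^2$ with $\epsilon_3-\epsilon_0$, and use
$(\epsilon_3-\epsilon_0)\,t\,r_0r_3=r_0-r_3$. This gives
\be\label{dms}
\delta\Delta M_s=-6.8\times10^{-3}\,{\rm ps}^{-1}\;t^2(r_0-r_3)^2\,
\frac{{\rm TeV}^2}{M_A^2}\;.
\ee
Both observables are within $1\sigma$ of experiment at all three points. The
relative effects in $B_d$ and $K$ mixing are suppressed further by light quark
masses. Gluino boxes carry the same CKM factors as the SM box and are smaller
by about $\alpha_s^2M_W^2/(\alpha_2^2m^2)<10^{-3}$.

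The decay \bsg\ constrains the squark masses. The loop with a gluino and light
squarks contributes
$\epsilon_0t\,r_0(1-P)_{sb}\,m_b=(r_0-1)V_{ts}^*V_{tb}\,m_b$ to the
$\bar s_Lb_R$ mass entry. Attaching a photon or a gluon gives the standard
left-right dipole coefficients~\cite{Gab}, which in terms of this entry read
\be\label{dip}
|\delta C_7|=\frac{4\pi^2v^2}3\,(r_0-1)\,\frac{J_1}{J_0}\;,\qquad
|\delta C_8|=\frac{\pi^2v^2}2\,(r_0-1)\,\frac{J_1+9J_2}{J_0}\;.
\ee
With $D=x\,m^2+(1-x)M_3^2$, the integrals are
\be
J_0=\!\int_0^1\!\frac{x\,dx}D=\frac{0.283}{m^2},\quad
J_1=\!\int_0^1\!\frac{x^2(1-x)\,dx}{D^2}=\frac{0.0219}{m^4},\quad
J_2=\!\int_0^1\!\frac{x(1-x)^2dx}{D^2}=\frac{0.0126}{m^4}.
\ee
The heavy squark loop is proportional to $r_3-1\simeq0.1$ and can be dropped.
The branching ratio shifts by
$-(8.22\,\delta C_7+1.99\,\delta C_8)\times10^{-4}$~\cite{Mis}. We add the two
terms in magnitude and ignore the QCD running to the weak scale, which would
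reduce the sum. The shift is then at most $0.022\,(r_0-1)\times10^{-4}$. The
charged Higgs loop adds less than $0.03\times10^{-4}$ for $M_A\ge6$~TeV. All
three points are within $2\sigma$ for either sign of the shift. The masses in
Eq.~(\ref{point}) are also well above the direct search limits.

A large $|\mu|$ produces charge and color breaking minima, so we must show that
our vacuum is long-lived. The decay rate per unit volume is of order
$\Lambda^4e^{-S}$, where $S$ is the bounce action~\cite{Col}. For
$\Lambda\le60$~TeV it is below the fourth power of the Hubble rate if
$S>430$. We bound $S$ from below in the full space of scalar fields by
comparing the potential with a pure quartic, following an idea of Sato and
Takimoto~\cite{ST}.

We use the tree-level potential and neglect $v$ against $m$. The Higgs mass
terms and all quartic terms are then non-negative and can be dropped. Let $q$,
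$q_3$, $d$, $u$, $l$ and $e$ be the norms of the light doublet squarks, the
heavy doublet, the two kinds of singlet squarks, and the doublet and singlet
sleptons. We collect them in a vector $s$, with masses $m_i$. The only cubic
terms are the $F$-terms proportional to $\mu$, so that
\be\label{V}
V\ge\sum_im_i^2s_i^2-2|\mu|\Big[\,|H_u|\,(h_q\,q\,d+h_3\,q_3\,d+h_\tau\,l\,e)
+|H_d|\,h_t\,q_3\,u\,\Big]\;.
\ee
Here $h_t=y_t/\sin\beta$ and $h_\tau=y_\tau/\cos\beta$. The couplings $h_q$ and
$h_3$ are the Frobenius norms of $(1-P)Y_d$ and $PY_d$, which by
Eq.~(\ref{Y}) are
\be
h_q=\frac{y_b\,|r_0|\sqrt{n_0}}{\cos\beta}\;,\qquad
h_3=\frac{y_b\,|r_3|\sqrt{n_3}}{\cos\beta}\;.
\ee
For each cubic term, with coupling $h$ and sfermions $i$ and $j$, define
$k=|\mu|h/(m_i+m_j)$. Let $N$ be the symmetric matrix whose nonzero entries are
\be
N_{qd}=k_q|H_u|\;,\quad N_{q_3d}=k_3|H_u|\;,\quad
N_{q_3u}=k_t|H_d|\;,\quad N_{le}=k_\tau|H_u|\;.
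\ee
The right side of Eq.~(\ref{V}) is then
$\sum_i[\,m_i^2s_i^2-2m_is_i(Ns)_i\,]$, which is at least $-|Ns|^2$. The matrix
$N$ has a squark block and a slepton block, and each connects only doublets
with singlets. The operator norm of each block is at most the Frobenius norm of
its doublet-singlet part. With $|H|^2=|H_u|^2+|H_d|^2$ and $f^2=|H|^2+|s|^2$
we obtain
\be\label{quartic}
V\ge-\bar k^2|H|^2|s|^2\ge-\tfrac14\,\bar k^2f^4\;,\qquad
\bar k^2=\max\left(k_q^2+k_3^2,\;k_t^2,\;k_\tau^2\right).
\ee

For a bounce, let $T=\int d^4x\sum|\partial\phi|^2$, summed over all complex
scalars, and let $U=\int d^4x\,V$. Stationarity under rescaling of the
coordinates gives $T+2U=0$, and hence $S=T+U=T/2$. The sharp Sobolev
inequality in four dimensions~\cite{Sob} states that
$\int f^4\le(3/32\pi^2)\big(\int|\partial f|^2\big)^2$. Since
$|\partial f|^2\le\sum|\partial\phi|^2$, we have
\be\label{S}
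\frac T2=-U\le\frac{\bar k^2}4\,\frac3{32\pi^2}\,T^2\;,
\qquad\mbox{so that}\qquad S\ge\frac{32\pi^2}{3\bar k^2}\;.
\ee
At $\tan\beta=18$ the couplings are $h_q=0.155$ and $h_3=0.243$. They give
$k_q=0.465$ and $k_3=0.133$, while $k_t=0.42$ and $k_\tau=0.18$. Thus
$\bar k^2=0.2335$ and $S>450$. At the other two points $k_t$ sets the maximum,
and $S>590$. The vacuum is long-lived in all three cases.

We should comment on the approximations, since a result based on a cancellation
might seem vulnerable to higher orders. Corrections from the gauge couplings
and $y_t$ leave Eq.~(\ref{G}) intact, and their enhanced part only changes
$\epsilon_0$ and $\epsilon_3$. The electroweak gauginos shift $\epsilon_0$ by
about $1\%$ here, and two-loop SUSY-QCD effects are typically of order
$10\%$~\cite{CG}. At fixed $\tan\beta$ such shifts matter greatly, but they can
be compensated by changing $\tan\beta$. If all the $\epsilon$ parameters were
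$20\%$ smaller, for instance, $\tan\beta=22$ would give $\B=0.11$ and $S>490$,
with smaller effects in $B$ physics than in the last row of Table~\ref{tab}.

Terms of higher order in $Y_d$ do not respect Eq.~(\ref{G}), but they can be
compensated in the same way. To see this, neglect $m_s$ and $m_d$. Then $b_R$
couples to $\phi_d$ and $\phi_u$ through two vectors $g$ and $w$ in the flavor
space of the doublets, and we let these include all loop corrections. Denote
their components along and across the top direction by $\parallel$ and
$\perp$. The physical mixing angle $\theta\simeq|V_{cb}|$ obeys
$\tan\theta=(g_\perp+t\,w_\perp)/(g_\parallel+t\,w_\parallel)$. The heavy Higgs
bosons couple through $g$, so that
\be\label{robust}
\frac{\Gamma(bs)+\Gamma(bd)}{\Gamma(b\bar b)}
=\tan^2\!\Big(\arctan\frac{g_\perp}{g_\parallel}-\theta\Big)\;,\qquad
t=-\,\frac{g_\perp-g_\parallel\tan\theta}{w_\perp-w_\parallel\tan\theta}\;.
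\ee
The ratio of widths does not contain $w$. At our last point
$g_\perp/g_\parallel=0.58$, and the expression for $t$ involves no
cancellation. A small correction to $w$ therefore only moves the required
$\tan\beta$ by a similarly small fraction. The $s\bar s$ width is not protected
by this argument, but it is only $4\%$ of the total.

We have not computed $m_{h^0}$ to the precision of the data. For small stop
mixing and these values of $\tan\beta$, the measured mass calls for
$\sqrt{m_{Q_3}m_U}$ of roughly $10$--$30$~TeV~\cite{Sla}, and
Eq.~(\ref{point}) has 19~TeV. The mass $m_U$ remains free for a precise fit.
Varying it from 2 to 60~TeV moves the mean stop mass from 11 to 60~TeV. This
changes $\B$ by less than one part in a hundred and keeps $S>450$. We have not
imposed a dark matter constraint, nor derived Eq.~(\ref{point}) from a model of
SUSY breaking. The Higgs masses in Table~\ref{tab} are beyond the reach of the
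LHC. We also claim no enhancement for $h^0\to bs$, whose SUSY amplitude is
suppressed by $v^2/M_A^2$ or $v^2/m^2$.

In summary, we have obtained the branching ratio of $H^0,A^0\to bs$ in the MSSM
with minimal flavor violation in closed form, with the QCD correction included
and the $\tan\beta$ enhanced terms resummed. For degenerate squark families, a
stable vacuum and $h_b\le1$, it is below $2.5\times10^{-3}$. With a heavy third
family of doublet squarks it reaches $17\%$, although the CKM matrix is still
the only source of flavor violation. This is two orders of magnitude above the
values of Refs.~\cite{AGKV,Bar}, and it is consistent with \bsg,
$B_s\to\mu^+\mu^-$, $\Delta M_s$ and the lifetime of the vacuum. To first order
in $Y_d$, flavor symmetry limits the branching ratio of every neutral Higgs
state to $0.80$. Our lifetime condition is sufficient but not necessary, and we
leave open how much of the range between $0.17$ and $0.80$ is viable.

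\end{document}
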